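\documentclass[11pt, leqno]{article}

\usepackage[margin=25mm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{para}[theorem]{}

\newcommand{\Fb}{\mathbb{F}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ed}{\mathcal{E}^\dag}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\nil}{\mathrm{nil}}
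\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\ol}{\overline}

\title{Failure of Rigidity for Overconvergence of F-isocrystals\\ over Laurent Series Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the rigidity theorem of Liu and Zhu has no analogue over $k((t))$, even for projective curves. For every $p \geq 7$ we construct a unit-root $F$-isocrystal of rank two on a smooth projective $k((t))$-curve whose fiber is trivial at one rational point and is not overconvergent at another. We also prove, for every $p$, that rigidity holds for unit-root $F$-isocrystals with virtually solvable geometric monodromy.
\end{abstract}

\tableofcontents

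\section{Introduction}

Let $k$ be a perfect field of characteristic $p > 0$, let $\Lambda$ be a finite totally ramified extension of $\Qb_p$ and put $K = W(k) \otimes_{\Zb_p} \Lambda$, with the Frobenius $\sigma$ acting trivially on $\Lambda$.

A smooth $k$-variety carries two categories of $p$-adic coefficients, the convergent and the overconvergent $F$-isocrystals. Only the second has finite-dimensional cohomology, so one wants criteria for overconvergence. Kedlaya conjectured that it can be tested on all curves, and a partial result over finite fields is proved in \cite{GKU}.

For varieties over $k((t))$ there is an additional direction in which overconvergence can fail, namely $t = 0$. The fiber of a $K$-valued convergent $F$-isocrystal at a rational point is a $(\varphi, \nabla)$-module over the Amice ring $\E_K$. For the overconvergent $F$-isocrystals of Lazda and P\'al \cite{LP}, it descends to the bounded Robba ring $\Ed_K$. Y.~Liu proved that these objects have semistable reduction \cite{Liu1} and are overholonomic, and he placed them in a formalism of six operations \cite{Liu2}. To apply this theory to a given $F$-isocrystal, one must first know that it is overconvergent along $t = 0$.

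Descent to $\Ed_K$ plays the role that the de Rham condition plays over a $p$-adic field. There, R.~Liu and Zhu proved that a $p$-adic local system on a geometrically connected variety is de Rham at all closed points as soon as it is de Rham at one \cite[Theorem 1.3]{LZ}. This is how they showed that the local systems on all Shimura varieties are de Rham. Further rigidity theorems of this kind are in \cite{Shimizu} and \cite{DY}. One is led to the following question.

\begin{quote}
Let $X$ be a smooth projective geometrically connected variety over $k((t))$ and let $E$ be a convergent $F$-isocrystal on $X/K$. If one fiber of $E$ is overconvergent, are all its fibers overconvergent?
\end{quote}

Projectivity rules out easy counterexamples. For instance, the Artin--Schreier--Witt character of the affine line attached to $(x/t, 0, 0, \dots)$ is trivial at $x = 0$ and infinitely ramified at $x = 1$, but it is not overconvergent along $x = \infty$ either. On a projective variety the answer is positive in rank one, by de Jong's theorem on $p$-divisible groups \cite{dJ}. We know of no earlier treatment of the general question.

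\subsection*{Main Results}

The answer is negative. We state the results for lisse $p$-adic sheaves, which correspond to unit-root $F$-isocrystals. By a theorem of Tsuzuki, a unit-root fiber is overconvergent exactly when inertia acts on the corresponding stalk through a finite group.

\begin{maintheorem} \label{thm:A}
Let $p \geq 7$ and $\Lambda = \Qb_p(\zeta_p + \zeta_p^{-1})$. There exist a smooth projective geometrically connected curve $X$ over $k((t))$, two rational points $x_0, x_1$ of $X$ and a lisse $\Lambda$-sheaf $L$ of rank two on $X$ such that:
\begin{enumerate}[(i)]
\item the Galois group of $k((t))$ acts trivially on $L_{x_0}$;
\item the inertia group of $k((t))$ has infinite image in the automorphism group of $L_{x_1}$;
\item the geometric monodromy group of $L$ is Zariski dense in $\SL_2$.
\end{enumerate}
Moreover $(X, x_0, x_1, L)$ is defined over a global function field.
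\end{maintheorem}

Thus an $F$-isocrystal on a projective curve can have a trivial fiber and yet have no semistable reduction. Over a finite field, we obtain a convergent $F$-isocrystal on a fibered surface which is overconvergent on every fiber and on a section, without being overconvergent (Corollaries \ref{cor:surface} and \ref{cor:laurent}).

The second theorem shows that no example with solvable monodromy exists.

\begin{maintheorem} \label{thm:B}
Let $p$ be any prime, let $X$ be a smooth projective geometrically connected variety over $k((t))$ and let $L$ be a lisse $\Lambda$-sheaf on $X$ whose geometric monodromy group has a solvable open subgroup. If inertia acts through a finite group on the stalk of $L$ at one closed point, then it does so at every closed point.
\end{maintheorem}

In particular the rank in Theorem \ref{thm:A} is minimal, and in rank two the Zariski closure of the geometric monodromy group of any counterexample contains $\SL_2$. We do not know whether there are counterexamples for $p \leq 5$, and Theorem \ref{thm:B} concerns only the unit-root case.

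The sheaf of Theorem \ref{thm:A} is a lift to characteristic zero of the covering
\[
y^{p+1} - jy + j = 0, \qquad j = x^{(p-5)/2}(x + t^{-1})^{p+1},
\]
whose Galois group lies in $\PGL_2(\Fb_p)$. Such trinomials were studied by Abhyankar and Serre \cite{Abh}. The local monodromy at $x = \infty$ is dihedral of order $2p$, and lifts to a finite subgroup of $\PGL_2(\O_\Lambda)$. Because the coefficients have small degree in $x$, this local lift extends to the whole $x$-line. At $x = 1$ the inertia group of $k((t))$ acts through a Frobenius group of order $p(p-1)/2$, which has no finite lift. The extension step adapts the Artin--Schreier argument of Katz's local-to-global theorem \cite{Katz2} to a nonconstant $\varphi$-module. Lifting one step at a time under a local condition is the usual method in the deformation theory of Galois representations.

For Theorem \ref{thm:B} we apply de Jong's full faithfulness theorem to a limit of Dieudonn\'e modules in an \'etale tower of curves. The freeness statement that controls this limit goes back, for smooth curves over a field, to Nakajima \cite{Nak}; see also Cais \cite{Cais}.

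\subsection*{Structure of the paper}

In section 2, we recall the relation between local systems and Frobenius modules.

In section 3, we compute the local monodromy of the covering above and prove that its adjoint cohomology classes at infinity extend to the $x$-line.

In section 4, we construct the lift, prove Theorem \ref{thm:A} and draw the consequences for $F$-isocrystals.

In section 5, which is independent of sections 3 and 4, we prove Theorem \ref{thm:B}.

\subsection*{Notations and conventions}

\begin{itemize}
\item For a field $F$, we write $F^s$ for a separable closure and $G_F$ for its Galois group. Base points of fundamental groups are omitted, and group cohomology is continuous.
\item A lisse $\Lambda$-sheaf on a connected scheme is a continuous finite-dimensional $\Lambda$-representation of its fundamental group. For a variety $X$ over $F$, the geometric monodromy group is the image of $\pi_1(X_{F^s})$.
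\item $\O_\Lambda$ is the ring of integers of $\Lambda$ and $\varpi$ is a uniformizer, so that $\O_\Lambda/\varpi = \Fb_p$.
\item For a ring $C$, a $1$-unit of $C((\tau)) = C[[\tau]][\tau^{-1}]$ is an element of $1 + \tau C[[\tau]]$.
\item For $d$ dividing $p-1$, we let $B_d \subseteq \PGL_2(\Fb_p)$ be the group of maps $z \mapsto \alpha z + \beta$ with $\alpha^d = 1$. It has order $pd$.
\end{itemize}

\section{Unit-root $F$-isocrystals}

\subsection{$\varphi$-modules in characteristic $p$}

\begin{para} \label{par:phi}
Let $R$ be a regular noetherian domain over $\Fb_p$. A $\varphi$-module over $R$ is a finite projective module $M$ with a $p$-linear endomorphism $\varphi$ whose linearization is bijective. Let $V(M)$ be the \'etale sheaf of sections fixed by $\varphi$. The functor $V$ is a tensor equivalence from $\varphi$-modules to finite-dimensional $\Fb_p$-representations of $\pi_1(\Spec R)$, compatible with base change \cite[Proposition 4.1.1]{Katz1}. If $M = Re$ with $\varphi(e) = ce$, then the character $V(M)$ is cut out by a $(p-1)$-th root of $c$.
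\end{para}

\begin{lemma} \label{lem:AS}
There is an isomorphism $H^1(\pi_1(\Spec R), V(M)) \simeq M/(\varphi - 1)M$, compatible with base change, and $H^2(\pi_1(\Spec R), V(M)) = 0$.
\end{lemma}
\begin{proof}
The sequence of \'etale sheaves $0 \to V(M) \to M \xrightarrow{\varphi - 1} M \to 0$ is exact, and $M$ has no higher cohomology. This proves both assertions for \'etale cohomology. The cohomology of the fundamental group agrees with \'etale cohomology in degree one and injects into it in degree two.
\end{proof}

\subsection{Overconvergence of fibers}

\begin{para} \label{par:crew}
For a smooth connected $k$-variety $Z$, lisse $\Lambda$-sheaves on $Z$ are equivalent to unit-root convergent $F$-isocrystals on $Z/K$ \cite{Crew}. Likewise, $\Lambda$-representations of $G_{k((t))}$ are equivalent to unit-root $(\varphi, \nabla)$-modules over $\E_K$. These equivalences are compatible with pullback along a morphism $\Spec k((t)) \to Z$. We call a $(\varphi, \nabla)$-module over $\E_K$ overconvergent if it descends to $\Ed_K$.
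\end{para}

\begin{theorem}[Tsuzuki \cite{Tsuzuki}] \label{thm:tsuzuki}
A unit-root $(\varphi, \nabla)$-module over $\E_K$ is overconvergent if and only if inertia acts on the corresponding representation through a finite group.
\end{theorem}

\section{A family of $\PGL_2(\Fb_p)$-coverings}

In this section and the next, we suppose $p \geq 7$.

\subsection{Local monodromy}

\begin{definition}
For $b \in R^\times$ and $g \in R$, let $M(b, g)$ be the $\varphi$-module over $R$ with basis $e_1, e_2$ and
\[
\varphi(e_1) = e_2, \qquad \varphi(e_2) = b(ge_2 - e_1).
\]
Its determinant has the basis $\delta = e_1 \wedge e_2$, with $\varphi(\delta) = b\delta$.
\end{definition}

\begin{lemma} \label{lem:local}
Let $C$ be a regular noetherian domain over $\Fb_p$, let $R = C((\tau))$ and let $m \geq 0$ be an integer. Suppose that $\tau^m b$ and $\tau g$ are $1$-units. Put $V = V(M(b, g))$ and $d = (p-1)/\gcd(p-1, m+2)$.
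\begin{enumerate}[(i)]
\item For a suitable basis of $V$, the image of $\pi_1(\Spec R)$ in $\PGL(V)$ is contained in $B_d$.
\item If $C$ is a field and $p \nmid m+1$, then the extension of $R$ cut out by this projective representation is totally ramified of degree $pd$. In particular the inertia group has image $B_d$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $j = bg^{p+1}$, which is $\tau^{-(m+p+1)}$ times a $1$-unit. We have
\[
\varphi(e_2 - ze_1) = (bg - z^p)e_2 - be_1.
\]
Setting $z = y/g$, we see that every root $y$ of
\begin{equation} \label{eq:trinomial}
y^{p+1} - jy + j = 0
\end{equation}
gives a $\varphi$-stable line, with
\begin{equation} \label{eq:line}
\varphi\left(e_2 - \frac{y}{g}e_1\right) = \frac{bg}{y}\left(e_2 - \frac{y}{g}e_1\right).
\end{equation}

(i): Write (\ref{eq:trinomial}) as $y = 1 + j^{-1}y^{p+1}$. By successive approximation it has a root $y_0 \in R$ which is a $1$-unit. The corresponding line is a direct summand of $M(b, g)$, so it defines a subrepresentation $V_1 \subseteq V$ of rank one. The stabilizer of $V_1$ in $\PGL(V)$ is the affine group of $\Pb(V) - \{V_1\}$. The linear part of the action of $\pi_1(\Spec R)$ is the character
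\[
\chi = \Hom(V/V_1, V_1) = V_1^{\otimes 2} \otimes (\det V)^{-1}.
\]
By (\ref{eq:line}), the $\varphi$-module of $\chi$ has a basis on which $\varphi$ acts by $bg^2/y_0^2$, which is $\tau^{-(m+2)}$ times a $1$-unit. Every $1$-unit is a $(p-1)$-th power. Hence $\chi$ is cut out by $\tau^{(m+2)/(p-1)}$ and $\chi^d = 1$.

(ii): Let $R'$ be the extension in question. By (i), $[R' : R] \leq pd$. It contains $\tau^{(m+2)/(p-1)}$, so its ramification index is divisible by $d$. The polynomial (\ref{eq:trinomial}) is separable, since a common root with its derivative $y^p - j$ would give $j = 0$. Distinct roots define distinct lines of $V$, so all roots lie in $R'$. By the Newton polygon, $p$ of them have valuation $-(m+p+1)/p$. As $p \nmid m+1$, the ramification index is divisible by $p$. Therefore the degree and the ramification index both equal $pd$.
\end{proof}

\subsection{Extension of cohomology classes from infinity}

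\begin{para} \label{par:setup}
Put
\[
A = \Fb_p[t^{-1}], \qquad U = \Spec A[x, x^{-1}], \qquad a = \frac{p-5}{2}, \qquad g = x + t^{-1}.
\]
Note that $a \geq 1$ and $a + 2 = (p-1)/2$. Let $M = M(x^a, g)$, a $\varphi$-module on $U$, and let $V = V(M)$.

To control the ramification at $x = 0$, put $A' = \Fb_{p^2}[t^{-1}, w]$ with $x = w^{p^2-1}$. Then $U' = \Spec A'[w^{-1}]$ is a Galois \'etale covering of $U$ of degree $2(p^2-1)$, and its Galois group acts on $A'$. Hence the kernel of the surjection $\pi_1(U') \to \pi_1(\Spec A')$ is normal in $\pi_1(U)$. Let $\Pi$ be the quotient of $\pi_1(U)$ by this kernel. It contains $\pi_1(\Spec A')$ as an open normal subgroup of index prime to $p$. In particular, the inertia groups of $\Pi$ along $x = 0$ are finite of order prime to $p$.

Over $U'$, the basis $e_1' = w^{-a}e_1$, $e_2' = w^{-pa}e_2$ of $M$ satisfies
\[
\varphi(e_1') = e_2', \qquad \varphi(e_2') = w^{(p-1)a}g e_2' - e_1'.
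\]
It therefore spans a $\varphi$-module $M'$ over $A'$, and $V$ is a representation of $\Pi$.

Put $\Pi_\infty = \pi_1(\Spec A((x^{-1})))$ and let $\iota : \Pi_\infty \to \Pi$ be the natural homomorphism. Lemma \ref{lem:local} (i) applies with $C = A$, $\tau = x^{-1}$, $m = a$ and $d = 2$. We can thus fix a basis of $V$ such that the projective representation
\[
\ol{\rho} : \Pi \to \PGL_2(\Fb_p)
\]
satisfies $\ol{\rho}\iota(\Pi_\infty) \subseteq B_2$. Let $\ad$ be the Lie algebra of $\PGL_2$ over $\Fb_p$, with $\Pi$ acting through $\ol{\rho}$. Since $p$ is odd, $\ad \simeq \Sym^2 V \otimes (\det V)^{-1}$.
\end{para}

\begin{proposition} \label{prop:extension}
We have $H^2(\Pi, \ad) = 0$, and $\iota^* : H^1(\Pi, \ad) \to H^1(\Pi_\infty, \ad)$ is surjective.
\end{proposition}
\begin{proof}
Restriction to a subgroup of index prime to $p$ is injective, so the first assertion follows from Lemma \ref{lem:AS} for $A'$.

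The $\varphi$-module of $\ad$ is $N = \Sym^2 M \otimes (\det M)^{-1}$. We use the basis
\[
\eta_0 = xe_1^2/\delta, \qquad \eta_1 = e_1e_2/\delta, \qquad \eta_2 = e_2^2/\delta.
\]
From $\varphi(\delta) = x^a\delta$ we get
\begin{equation} \label{eq:matrix}
\begin{aligned}
\varphi(\eta_0) &= x^{p-a}\eta_2, \\
\varphi(\eta_1) &= -\eta_1 + g\eta_2, \\
\varphi(\eta_2) &= x^{a-1}\eta_0 - 2x^ag\eta_1 + x^ag^2\eta_2.
\end{aligned}
\end{equation}
The coefficient in the first line has degree at most $p-1$ in $x$. Those in the other two lines have degree at most $a + 2 \leq p-2$. Put
\[
N_\infty = \bigoplus_i A((x^{-1}))\eta_i, \qquad N^+ = \bigoplus_i A[x]\eta_i, \qquad N_n = \bigoplus_i x^{-n}A[[x^{-1}]]\eta_i,
\]
so that $N_\infty = N^+ \oplus N_1$.

(i) First we show that $N_1 \subseteq (\varphi - 1)N_\infty$. By the degree bounds, $\varphi(N_n) \subseteq N_{pn-p+1}$, which is contained in $N_{n+1}$ for $n \geq 2$. They also give
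\[
\varphi(N_1) \subseteq Ax^{-1}\eta_2 + N_2, \qquad \varphi(Ax^{-1}\eta_2) \subseteq N_2.
\]
Hence $\varphi^n(N_1) \subseteq N_n$ for all $n \geq 1$. For $\eta \in N_1$ the series $\xi = -\sum_{n \geq 0} \varphi^n(\eta)$ therefore converges, and $(\varphi - 1)\xi = \eta$. By Lemma \ref{lem:AS}, every class in $H^1(\Pi_\infty, \ad)$ is represented by an element of $N^+$.

(ii) Next we show that the class in $H^1(\pi_1(U), \ad)$ of any $\eta \in N^+$ comes from $\Pi$. With $\delta' = e_1' \wedge e_2'$, we have
\[
\eta_0 = w^{(p-1)(p+1-a)}\,e_1'^2/\delta', \qquad \eta_1 = e_1'e_2'/\delta', \qquad \eta_2 = w^{(p-1)a}\,e_2'^2/\delta'.
\]
The exponents of $w$ are nonnegative, so $\eta$ lies in the $\varphi$-module $\Sym^2 M' \otimes (\det M')^{-1}$ over $A'$. Thus the restriction of the class of $\eta$ to $\pi_1(U')$ comes from $\pi_1(\Spec A')$. It vanishes on the kernel of $\pi_1(U) \to \Pi$, and the claim follows from the inflation-restriction sequence.

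Together, (i) and (ii) prove the surjectivity.
\end{proof}

\section{Failure of rigidity}

In this section $\Lambda = \Qb_p(\zeta_p + \zeta_p^{-1})$.

\subsection{Lifting to characteristic zero}

\begin{lemma} \label{lem:finite}
\begin{enumerate}[(i)]
\item The inclusion $B_2 \subseteq \PGL_2(\Fb_p)$ lifts to a homomorphism $s : B_2 \to \PGL_2(\O_\Lambda)$.
\item For $d \geq 3$, the group $B_d$ has no abelian subgroup of index at most two, and it is not a quotient of a finite subgroup of $\PGL_2(\Lambda)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i): Put
\[
u = \begin{pmatrix} 0 & -1 \\ 1 & \zeta_p + \zeta_p^{-1} \end{pmatrix}, \qquad v = \begin{pmatrix} 0 & 1 \\ 1 & 0 \end{pmatrix}.
\]
The eigenvalues of $u$ are $\zeta_p^{\pm 1}$, so $u^p = 1$. Moreover $v^2 = 1$ and $vuv = u^{-1}$. Modulo $\varpi$, the matrix $u$ is a nontrivial unipotent element. Hence the dihedral group generated by $u$ and $v$ maps isomorphically onto a subgroup of order $2p$ of a Borel subgroup of $\PGL_2(\Fb_p)$, that is, onto a conjugate of $B_2$. It remains to conjugate by an element of $\PGL_2(\O_\Lambda)$.

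(ii): A subgroup of index at most two contains the group of translations, which is its own centralizer and has index $d$. This proves the first claim. A finite subgroup of $\PGL_2$ in characteristic zero is cyclic, dihedral, or one of $\mathfrak{A}_4$, $\mathfrak{S}_4$, $\mathfrak{A}_5$. The first claim excludes the cyclic and dihedral groups. The other three have order prime to $p$.
\end{proof}

\begin{proposition} \label{prop:lift}
There is a continuous homomorphism $\rho : \Pi \to \PGL_2(\O_\Lambda)$ lifting $\ol{\rho}$ such that $\rho\iota = s\ol{\rho}\iota$.
\end{proposition}
\begin{proof}
Put $\rho_\infty = s\ol{\rho}\iota$. We construct compatible homomorphisms $\rho_n : \Pi \to \PGL_2(\O_\Lambda/\varpi^n)$ with $\rho_n\iota \equiv \rho_\infty \bmod \varpi^n$, starting from $\rho_1 = \ol{\rho}$.

The kernel of $\PGL_2(\O_\Lambda/\varpi^{n+1}) \to \PGL_2(\O_\Lambda/\varpi^n)$ is isomorphic to $\ad$. Since $H^2(\Pi, \ad) = 0$, the homomorphism $\rho_n$ has some lift $\rho'$ modulo $\varpi^{n+1}$. Then $\rho_\infty \equiv c \cdot \rho'\iota \bmod \varpi^{n+1}$ for a cocycle $c : \Pi_\infty \to \ad$. By Proposition \ref{prop:extension}, there is a cocycle $c' : \Pi \to \ad$ with $c'\iota$ cohomologous to $c$. After changing $c'$ by a coboundary, we have $c'\iota = c$. Put $\rho_{n+1} = c' \cdot \rho'$, and let $\rho$ be the limit of the $\rho_n$.
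\end{proof}

\begin{lemma} \label{lem:infinite}
Let $F_1 = \Fb_p((t))$ and let $G_{F_1} \to \Pi$ be induced by the point $x = 1$ of $U(F_1)$.
\begin{enumerate}[(i)]
\item The extension $F_1'/F_1$ cut out by $\ol{\rho}$ is totally ramified, and the inertia group of $F_1$ has infinite image under $\rho$.
\item $\rho(\Pi)$ is Zariski dense in $\PGL_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i): The fiber of $M$ at this point is $M(1, 1 + t^{-1})$. Apply Lemma \ref{lem:local} (ii) with $\tau = t$ and $m = 0$. The extension is totally ramified, and the image of inertia under $\ol{\rho}$ is conjugate to $B_d$ with $d = (p-1)/2 \geq 3$. By Lemma \ref{lem:finite} (ii), its image under $\rho$ cannot be finite.

(ii): By (i), the Zariski closure has positive dimension. If it were a proper subgroup, then over $\ol{\Lambda}$ it would lie in the normalizer of a maximal torus or in a Borel subgroup. In the first case every subquotient of $\rho(\Pi)$ would have an abelian subgroup of index at most two, which is false for $B_{(p-1)/2}$. In the second case every finite subgroup of $\rho(\Pi)$ would be cyclic. But Lemma \ref{lem:local} (ii), with $C = \Fb_p(t)$, $\tau = x^{-1}$ and $m = a$, shows that $\ol{\rho}\iota(\Pi_\infty) = B_2$. So $\rho(\Pi)$ contains the dihedral group $s(B_2)$.
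\end{proof}

\subsection{The proof of Theorem \ref{thm:A}}

\begin{para} \label{par:curve}
Put $F_0 = \Fb_p(t)$. We regard $\rho$ and $\ol{\rho}$ as representations of $G_{F_0(x)}$, which surjects onto $\Pi$. Let $X_0$ be the normalization of $\Pb^1_{F_0}$ in the finite Galois extension of $F_0(x)$ cut out by $\ol{\rho}$.

The restriction of $\rho$ to the Galois group of the function field of $X_0$ takes values in the kernel of $\PGL_2(\O_\Lambda) \to \PGL_2(\Fb_p)$. This is a pro-$p$ group. Since squaring is bijective on $1 + \varpi\O_\Lambda$, it is isomorphic to the kernel of $\SL_2(\O_\Lambda) \to \SL_2(\Fb_p)$. We obtain a lisse $\Lambda$-sheaf $L_0$ of rank two at the generic point of $X_0$.
\end{para}

\begin{proposition} \label{prop:curve}
The curve $X_0$ is smooth, projective and geometrically connected over $F_0$, and $L_0$ extends to a lisse sheaf on $X_0$. Every point of $X_0$ above $x = \infty$ is $F_0$-rational, and $G_{F_0}$ acts trivially on the stalk of $L_0$ there.
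\end{proposition}
\begin{proof}
The curve $X_0$ is regular, so it is smooth at every closed point whose residue field is separable over $F_0$. Above $x \neq 0, \infty$, it is \'etale over the $x$-line and $L_0$ is lisse.

The covering $X_0$ is dominated by a covering of the $w$-line over $\Fb_{p^2}(t)$ which is \'etale at $w = 0$. Hence the points above $x = 0$ have separable residue fields. Their inertia groups act on $L_0$ through groups which have order prime to $p$ by \ref{par:setup} and are pro-$p$ by \ref{par:curve}. So they act trivially.

At $x = \infty$, apply Lemma \ref{lem:local} (ii) with $C = F_0$ and $m = a$, noting that $a + 1 = (p-3)/2$ is prime to $p$. The local extensions are totally ramified, so the points above $\infty$ are rational. The decomposition group $G_{F_0((x^{-1}))}$ maps to $\Pi$ through $\Pi_\infty$, so $\rho = s\ol{\rho}$ on it. Thus on this group, and on each of its conjugates, $\rho$ and $\ol{\rho}$ have the same kernel. These kernels are the decomposition groups at the points of $X_0$ above $\infty$. Hence $L_0$ is unramified at these points and its stalks there are trivial.

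Finally, $X_0$ is connected and has a rational point, so it is geometrically connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $x_0 \in X_0(F_0)$ lie above $\infty$. The Galois group acts trivially at $x_0$, so the geometric monodromy group of $L_0$ is the whole image of $\pi_1(X_0)$. Its image in $\PGL_2$ is open in $\rho(\Pi)$. By Lemma \ref{lem:infinite} (ii), it is Zariski dense in $\SL_2$.

Let $F_1'$ be as in Lemma \ref{lem:infinite}. It is totally ramified over $F_1$, so $F_1' = \Fb_p((t'))$. By the definition of $F_1'$, there is a point $x_1 \in X_0(F_1')$ above $x = 1$. The inertia group of $F_1'$ is open in that of $F_1$, so it acts on the stalk at $x_1$ with infinite image.

Let $X$ and $L$ be the base changes of $X_0$ and $L_0$ along $F_0 \to F_1' \to k((t'))$. This does not change the geometric monodromy group. Eisenstein polynomials remain Eisenstein, so the inertia group of $k((t'))$ surjects onto that of $F_1'$. After renaming $t'$ as $t$, we obtain (i), (ii) and (iii). Everything is defined over the residue field $F_0' \subseteq F_1'$ of the closed point of $X_0$ underlying $x_1$, which is a finite extension of $F_0$.
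\end{proof}

\begin{remark}
The open normal subgroups of the monodromy group of $L$ define an infinite tower of geometrically connected \'etale coverings of $X$ in which $x_0$ splits completely. Pulling $L$ back to this tower gives counterexamples of rank two with arbitrarily many trivial stalks.
\end{remark}

\subsection{Application to the study of overconvergent $F$-isocrystals}

\begin{corollary} \label{cor:surface}
There exist a smooth affine curve $S$ over $\Fb_p$, a smooth projective family $\Xc \to S$ of geometrically connected curves with sections $x_0$ and $x_1$, and a unit-root convergent $F$-isocrystal $E$ of rank two on $\Xc/\Lambda$ with the following properties: $E$ is overconvergent on every closed fiber, $x_0^*E$ is trivial, and $x_1^*E$ is not overconvergent.
\end{corollary}
\begin{proof}
Over a dense open subset $S_0$ of $\Spec A$, the curve $X_0$ extends to a smooth projective family $\Xc_0$ with geometrically connected fibers which is finite over $\Pb^1_{S_0}$. Since $\rho$ is a representation of $\pi_1(U)$, the sheaf $L_0$ is lisse above $x \neq 0, \infty$. The complement is a horizontal divisor, and $L_0$ is unramified at its generic points by Proposition \ref{prop:curve}. By Zariski--Nagata purity, $L_0$ extends to $\Xc_0$.

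Let $S \to S_0$ be the normalization in $F_0'$, let $\Xc = \Xc_0 \times_{S_0} S$ and let $E$ correspond to the pullback of $L_0$. The points $x_0$ and $x_1$ extend to sections, and $x_0^*E$ is trivial. The fibers are proper, so $E$ is overconvergent on each closed fiber. The representation corresponding to $x_1^*E$ has infinite inertia at the place of $F_0'$ given by $F_0' \subseteq F_1'$. By Theorem \ref{thm:tsuzuki}, $x_1^*E$ is not overconvergent there.
\end{proof}

\begin{corollary} \label{cor:laurent}
On the curve $X$ of Theorem \ref{thm:A} there is a $K$-valued convergent $F$-isocrystal whose fiber at $x_0$ is trivial and whose fiber at $x_1$ does not descend to $\Ed_K$. It does not become overconvergent in the sense of Lazda and P\'al after pullback by any alteration of $X$.
\end{corollary}
\begin{proof}
Extend the scalars of $E$ to $K$ and pull it back to $X$. The statements about the fibers follow from Theorems \ref{thm:A} and \ref{thm:tsuzuki}. Any alteration has a closed point above $x_1$, and inertia still has infinite image there. The fibers of an overconvergent $F$-isocrystal are overconvergent, so the last assertion follows.
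\end{proof}

\section{Rigidity for solvable monodromy}

In this section $p$ is arbitrary. Until the proof of Theorem \ref{thm:B}, we suppose that $k$ is algebraically closed. Put $R = k[[t]]$, $F = k((t))$, $W = W(k)$ and $\Sigma = W[[t]]$, with $\sigma(t) = t^p$. Let $\O_\E$ be the $p$-adic completion of $\Sigma[t^{-1}]$ and put $\E = \O_\E[1/p]$. We use de Jong's full faithfulness theorem in the following form.

\subsection{Dieudonn\'e modules in \'etale towers}

\begin{theorem}[de Jong {\cite[Theorem 1.1]{dJ}}] \label{thm:dejong}
Base change of $(\varphi, \nabla)$-modules from $\Sigma[1/p]$ to $\E$ is fully faithful.
\end{theorem}

\begin{para} \label{par:dieudonne}
Let $\Yc$ be a projective semistable curve over $R$ with smooth geometrically connected generic fiber $Y$. The formal group of the semiabelian scheme $\Pic^0_{\Yc/R}$ has finite height and defines a connected $p$-divisible group $P$ over $R$. Let $P^\mu \subseteq P$ be its multiplicative part, which is a power of $\mu_{p^\infty}$, and put $H(\Yc) = P/P^\mu$.

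Let $D(\Yc)$ be the value on $\Sigma$ of the contravariant Dieudonn\'e crystal of $H(\Yc)$ \cite{BBM}. It is a finite free $\Sigma$-module with a connection, a Frobenius and a Verschiebung. The last two are nilpotent modulo $(p, t)$. A finite \'etale covering $\Yc' \to \Yc$ of such curves induces a map $D(\Yc') \to D(\Yc)$ through pullback of line bundles.

The first direct image of $\Zb/p^n$ under $\Yc \to \Spec R$ is the sheaf $\Hom(\mu_{p^n}, \Pic_{\Yc/R})$ \cite[Proposition 6.2.1]{Raynaud}. The scheme $\mu_{p^n, F}$ is connected, and $P[p^n]$ is open and closed in $\Pic^0_{\Yc/R}[p^n]$. Therefore
\[
H^1(Y_{F^s}, \Zb/p^n)^{G_F} = \Hom_F(\mu_{p^n}, P_F).
\]
Composing with $P \to H(\Yc)$ and applying the Dieudonn\'e functor over $F$, we get a map
\[
\theta : H^1(Y_{F^s}, \Zb/p^n)^{G_F} \to \Hom_\Sigma(D(\Yc), \O_\E/p^n).
\]
It is functorial for \'etale coverings and compatible with reduction in $n$. It has the following properties.
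\begin{enumerate}[(a)]
\item Every $f$ in the image of $\theta$ is horizontal and satisfies $f\varphi = p\sigma f$. Indeed, the Dieudonn\'e module of $\mu_{p^\infty}$ has trivial connection and Frobenius $p\sigma$.
\item Every element of the kernel of $\theta$ comes from $H^1(\Yc, \Zb/p^n)$. Indeed, the Dieudonn\'e functor over $F$ is faithful, as one sees over an algebraic closure. So such an element is a homomorphism $\mu_{p^n} \to P^\mu_F$, and this extends over $R$.
\end{enumerate}
\end{para}

\begin{lemma} \label{lem:control}
If $\Yc' \to \Yc$ is a connected Galois \'etale covering whose group $\Delta$ is a finite $p$-group, then $D(\Yc')_\Delta \to D(\Yc)$ is an isomorphism.
\end{lemma}
\begin{proof}
For a finite-dimensional $k$-vector space $Q$ with a $p$-linear endomorphism, let $Q_\nil$ be the summand on which the endomorphism is nilpotent. This is an exact functor, and $\Lie H(\Yc)_k = H^1(\Yc_k, \O)_\nil$. Apply it to the Hochschild--Serre spectral sequence for $\O$ on $\Yc'_k \to \Yc_k$. Since $H^0(\Yc'_k, \O)_\nil = 0$, we get
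\[
H^i(\Delta, \Lie H(\Yc')_k) = H^{i+1}(\Yc_k, \O)_\nil \qquad (i \geq 0).
\]
This vanishes for $i = 1$, so $\Lie H(\Yc')_k$ is free over $k[\Delta]$. For $i = 0$, we find that its rank is $r = \dim H(\Yc)$ and that $H(\Yc)_k \to H(\Yc')_k$ is injective on Lie algebras. These groups are connected, so this map is a closed immersion. Hence $D(\Yc') \to D(\Yc)$ is surjective modulo $(p, t)$.

The group $H(\Yc')_k$ is the local-local part of the $p$-divisible group of the Jacobian of the normalization of $\Yc'_k$. It is thus $\Delta$-equivariantly self-dual. By the Hodge filtration, $D(\Yc')/(p, t)$ is an extension of $\Lie H(\Yc')_k$ by its dual, so it is free of rank $2r$ over $k[\Delta]$. In the same way $D(\Yc)/(p, t)$ has dimension $2r$. Therefore $D(\Yc')_\Delta \to D(\Yc)$ is bijective modulo $(p, t)$. Its target is free, so it is bijective by Nakayama's lemma.
\end{proof}

\begin{proposition} \label{prop:cocycle}
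Let $\Xc$ be a curve as in {\rm \ref{par:dieudonne}}, with generic fiber $X$, and let $s_0 : G_F \to \pi_1(X)$ be the section given by a rational point. Let $T$ be a finite free $\Zb_p$-module on which $\pi_1(\Xc)$ acts continuously through a pro-$p$ group. Then every continuous cocycle $c : \pi_1(X) \to T$ with $cs_0 = 0$ factors through $\pi_1(\Xc)$.
\end{proposition}
\begin{proof}
The map $\pi_1(X) \to \pi_1(\Xc)$ is surjective because $\Xc$ is normal. It kills $s_0(G_F)$ because the rational point extends over the strictly henselian ring $R$. Put $T_n = T/p^n$. Let $\Gamma_n$ be the image of $\pi_1(\Xc)$ in the automorphism group of $T_n$, and let $\Xc_n \to \Xc$ be the corresponding covering, with generic fiber $X_n$. Note that $\pi_1(X_n)$ contains $s_0(G_F)$.

(i) We first attach to $c$ a map of $(\varphi, \nabla)$-modules. The restriction $c_n : \pi_1(X_n) \to T_n$ of $c \bmod p^n$ is a homomorphism, and $c_n(\gamma h \gamma^{-1}) = \gamma c_n(h)$ for $\gamma \in \pi_1(X)$. It therefore defines an element of
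\[
\left(H^1(X_{n, F^s}, \Zb/p^n)^{G_F} \otimes T_n\right)^{\Gamma_n}.
\]
Applying $\theta$, we obtain a $\Sigma$-linear map
\[
f_n : D_n := \left(D(\Xc_n) \otimes_{\Zb_p} T_n^\vee\right)_{\Gamma_n} \to \O_\E/p^n,
\]
where $T_n^\vee = \Hom(T_n, \Zb/p^n)$. Lemma \ref{lem:control} for $\Xc_{n+1} \to \Xc_n$ gives $D_{n+1}/p^n = D_n$, and the maps $f_n$ are compatible. Hence $D = \varprojlim D_n$ is a finitely generated $\Sigma$-module with $D/p^n = D_n$, and the $f_n$ define $f : D \to \O_\E$.

The module $D$ inherits a connection, a Frobenius and a Verschiebung. A finite module with connection over the principal ideal domain $\Sigma[1/p]$ is free, so $D[1/p]$ is a $(\varphi, \nabla)$-module. By \ref{par:dieudonne} (a), $f$ is horizontal and $f\varphi = p\sigma f$. Theorem \ref{thm:dejong} now gives
\[
f(D) \subseteq \Sigma[1/p] \cap \O_\E = \Sigma.
\]

(ii) Next we show $f = 0$. Let $\ol{f} : D/t \to W$ be the reduction of $f$, and let $\psi$ be the Verschiebung of $D/t$. From $\varphi\psi = p$ we get $\ol{f} = \sigma\ol{f}\psi$, and so $\ol{f} = \sigma^i\ol{f}\psi^i$ for all $i$. Since $\psi$ is nilpotent on $D/(p, t) = D_1/t$, it is topologically nilpotent on $D/t$. Hence $\ol{f} = 0$. The ideal $f(D)$ is thus contained in $t\Sigma$. It is also stable under $d/dt$, so it is zero.

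(iii) By (ii) and \ref{par:dieudonne} (b), $c_n$ agrees on $\pi_1(X_{n, F^s})$ with a homomorphism that factors through $\pi_1(\Xc_n)$. Both vanish on $s_0(G_F)$, so they are equal. The maps $\pi_1(X_n) \to \pi_1(\Xc_n)$ and $\pi_1(X) \to \pi_1(\Xc)$ have the same kernel. Hence $c$ vanishes on this kernel modulo $p^n$ for every $n$, which proves the assertion.
\end{proof}

\subsection{The proof of Theorem \ref{thm:B}}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $x_0$ be a closed point at which inertia has finite image, and let $x_1$ be any closed point. Finiteness of the image of inertia is unchanged by finite extensions of $F$ and by replacing $k$ with its algebraic closure. We therefore suppose that $k$ is algebraically closed, and we extend $F$ freely. Over $\ol{F}$, any two points of $X$ lie on an irreducible curve. Pulling back to its normalization, we may suppose that $X$ is a smooth projective curve, that $x_0$ and $x_1$ are rational, and that $G_F$ acts trivially on $L_{x_0}$.

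Let $\rho$ be the representation of $\pi_1(X)$ given by $L$, let $G$ be its image and let $s_0$ be the section given by $x_0$. Since $\rho s_0$ is trivial, $G$ is the geometric monodromy group. It is thus a compact $p$-adic Lie group with solvable Lie algebra. A uniform open pro-$p$ subgroup $G'$ of $G$ has a finite filtration by closed normal subgroups whose graded pieces are finite free $\Zb_p$-modules: intersect its Lie lattice with the derived series of the Lie algebra. The point $x_0$ lifts to a rational point of the covering of $X$ defined by $\rho^{-1}(G')$. Replacing $X$ by this covering and extending $F$, we may suppose that $G = G'$, that $x_1$ is still rational, and that $X$ has a projective semistable model $\Xc$.

We claim that $\rho$ factors through $\pi_1(\Xc)$, and argue by induction on the length of the filtration. Let $T \subseteq G$ be its last nontrivial term, and suppose that $\rho \bmod T$ factors through $\pi_1(\Xc)$. An $\Fb_p$-local system on the proper curve $\Xc_k$ has no $H^2$, by the Artin--Schreier sequence and the surjectivity of $\varphi - 1$ on finite-dimensional $k$-vector spaces. So $\pi_1(\Xc) = \pi_1(\Xc_k)$ has $p$-cohomological dimension at most one. Hence $\rho \bmod T$ lifts to a continuous homomorphism $\rho_0 : \pi_1(\Xc) \to G$ \cite[I, \S 3.4]{Serre}.

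Let $\pi_1(\Xc)$ act on $T$ by conjugation through $\rho_0$. Then $c(\gamma) = \rho(\gamma)\rho_0(\gamma)^{-1}$ is a continuous cocycle $\pi_1(X) \to T$, and $cs_0 = 0$. By Proposition \ref{prop:cocycle}, $c$ factors through $\pi_1(\Xc)$, and so does $\rho$. This proves the claim.

The point $x_1$ extends to an $R$-point of $\Xc$, so $G_F$ acts trivially on $L_{x_1}$.
\end{proof}

\end{document}
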